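\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={16cm,23cm}]{geometry}
\allowdisplaybreaks[3]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\begin{document}
\title{Universal factorization of L-operators\\
for quantum affine algebras of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We extend the universal factorization formula of Khoroshkin and Tsuboi from
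$U_q(\hat{sl}(2))$ to all untwisted quantum affine algebras. A product of
L-operators of simple Borel modules splits into an L-operator of the whole
algebra and a factor of nilpotent type exactly when the degrees of the highest
$\ell$-weights add up to zero. For $U_q(\hat{sl}(n))$ we give an explicit
similarity transformation which factorizes the L-operator of any evaluation
Verma module into $n$ q-oscillator L-operators.
\end{abstract}
Keywords: Baxter Q-operator, universal R-matrix, L-operator,
prefundamental representation, category $\mathcal O$

\section{Introduction}
Q-operators entered the theory of solvable models through Baxter's work on the
eight-vertex model \cite{Bax}. Bazhanov, Lukyanov and Zamolodchikov \cite{BLZ}
obtained them by tracing the universal R-matrix over q-oscillator modules of a
Borel subalgebra. Higher rank versions followed \cite{BHK,Koj}, and Hernandez
and Jimbo \cite{HJ} placed the relevant modules in a category $\mathcal O$ which
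exists for every untwisted type. Relations between T- and Q-operators then come
from the Grothendieck ring of this category \cite{FH}.

Behind a relation between traces one expects a relation between the L-operators
themselves. In the rational case such formulas are known for particular quantum
spaces \cite{Der,BLMS,BFLMS,FKT}. Khoroshkin and Tsuboi \cite{KT} found one for
$U_q(\hat{sl}(2))$ which holds for all quantum spaces at once. It says that the
tensor product of two q-oscillator modules is isomorphic to the tensor product
of an evaluation Verma module with a module on which $e_0$ vanishes.
In higher rank, the results known to us describe a filtration or the
$q$-character of the tensor product, but not the module. See \cite{BHK} for
$sl(3)$ and Razumov \cite{Raz} for $sl(n)$; the latter remarks that the method
of \cite{KT} seems very hard to carry to higher rank. For general type,
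Negu\c{t} \cite{Neg} and Hernandez and Negu\c{t} \cite{HN} decompose each simple
module of $\mathcal O$, as a vector space, into a factor with an ordinary
character and a module over a shifted quantum affine algebra. Operators of the
same shape as the intertwiner of \cite{KT} occur among Zhang's Theta series
\cite{Zh}.

Here we prove the universal formula for every simple Lie algebra $\g$ and for any
number of simple modules of $\mathcal O$, taken in any order
(Theorem~\ref{thm:gen}). The product of their L-operators has the form
$\cL'\cL''$ if and only if the total degree is zero. In this expression $\cL''$
comes from an action of the whole quantum affine algebra, $\cL'$ comes from a
Borel action with trivial $q$-character, and the two actions commute. The
factorization is unique up to signs. We separate the two factors into
different auxiliary spaces when the spectral parameters are non-resonant, and for all
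parameters when positive prefundamental modules are followed by negative ones.
We do not know whether this last separation is possible in every case.
For $sl(n)$ and the $n$ q-oscillator modules we construct the similarity
transformation explicitly, with no restriction on the highest weight
(Theorem~\ref{thm:sln}). The case $n=2$ is the theorem of \cite{KT}.

\section{Quantum algebras}
\subsection{$U_q(\hat\g)$}
We follow the conventions of \cite{HJ}. Let $\alpha_i$ ($i\in I$) be the simple
roots of $\g$, $\theta$ the highest root and $Q_+$ the positive root cone. We
write $\beta>0$ for $0\ne\beta\in Q_+$. Fix $q=e^{\hbar}$, not a root of unity,
and put $q_j=q^{(\alpha_j,\alpha_j)/2}$. The level zero algebra $U=U_q(\hat\g)$
has generators $e_j,f_j,k_j^{\pm1}$ for $j\in I\cup\{0\}$, with
\begin{equation}
\Delta(e_j)=e_j\otimes1+k_j\otimes e_j,\quad
\Delta(f_j)=f_j\otimes k_j^{-1}+1\otimes f_j,\quad
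\Delta(k_j)=k_j\otimes k_j .
\end{equation}
The Borel subalgebra $\B$ is generated by the $e_j$ and $k_j^{\pm1}$. For
$i\in I$, $e_i$ has weight $\alpha_i$ and degree $0$, while $e_0$ has weight
$-\theta$ and degree $1$. The component of weight $\beta$ is denoted $\B[\beta]$.

We also use the Drinfeld generators $x^\pm_{i,m}$, $h_{i,m}$ and the series
$\phi_i^\pm(z)$, and the associated triangular decompositions of $U$ and $\B$
\cite{Beck,HJ}. The coefficients of
\[
\phi_i^+(z),\qquad x_i^+(z)=\sum_{m\ge0}x^+_{i,m}z^m,\qquad
x_i^-(z)=\sum_{m\ge1}x^-_{i,m}z^m
\]
lie in $\B$, and those of $x_i^+(z)$ and $k_i^{-1}x_i^-(z)$ are polynomials in
the $e_j$. Their co-products are triangular (\cite[\S7]{Dam}; see also
\cite{Zh}):
\begin{equation}\label{tri}
\begin{aligned}
\Delta\phi_i^+(z)&\equiv\phi_i^+(z)\otimes\phi_i^+(z)
&&\bmod\ \textstyle\sum_{\beta>0}\B[-\beta]\otimes\B[\beta],\\
\Delta x_i^+(z)&\equiv x_i^+(z)\otimes1+\phi_i^+(z)\otimes x_i^+(z)
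&&\bmod\ \textstyle\sum_{\beta>0}\B[-\beta]\otimes\B[\beta+\alpha_i],\\
\Delta x_i^-(z)&\equiv1\otimes x_i^-(z)+x_i^-(z)\otimes\phi_i^+(z)
&&\bmod\ \textstyle\sum_{\beta>0}\B[-\beta-\alpha_i]\otimes\B[\beta].
\end{aligned}
\end{equation}

\subsection{Highest $\ell$-weight modules}
A rational $\ell$-weight is a tuple $\psi=(\psi_i(z))_{i\in I}$ of rational
functions, regular and nonzero at $z=0$. Its \emph{degree} is the tuple of the
pole orders of the $\psi_i$ at infinity. Its \emph{support} is the union of the
$q^{\Z}$-orbits of all their zeros and poles in $\C^\times$. Let $L(\psi)$ be the
simple $\B$-module generated by a vector $v$ with $x_i^+(z)v=0$ and
$\phi_i^+(z)v=\psi_i(z)v$. Multiplying $\psi$ by constants amounts to tensoring,
on either side, with a one-dimensional module. We write $L(\psi)_\beta$ for the
weight space at depth $\beta\in Q_+$ below $v$. The following facts are known.
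\begin{itemize}
\item[(F1)] The $L(\psi)$ are the simple objects of $\mathcal O$. Their weight
spaces are finite dimensional, and the common kernel of the $x_i^+(z)$ is $\C v$
\cite{HJ}.
\item[(F2)] In a $U$-module with finite dimensional weight spaces, let a vector be
killed by all $x^+_{i,m}$ and be an eigenvector of all $\phi_i^\pm(z)$. Then the
eigenvalues are the expansions at $0$ and $\infty$ of rational functions
$\psi_i$ with $\psi_i(0)\psi_i(\infty)=1$. Every such $\psi$ is the highest
$\ell$-weight of a simple $U$-module with finite dimensional weight spaces
\cite{MY,Her}.
\item[(F3)] Put $\Psi_{i,a}=(1-\delta_{ij}az)_{j\in I}$. The prefundamental
modules $L^\pm_{i,a}=L(\Psi_{i,a}^{\pm1})$ have equal weight multiplicities.
These bound the multiplicities of $L(\Psi_{i,a}\Psi_{i,b}^{-1})$ for
$a=bq_i^{-2p}$, $p\in\Z_{\ge0}$, which are twists of Kirillov--Reshetikhin modules.
Each $\ell$-weight of $L^-_{i,a}$ is $\Psi_{i,a}^{-1}\rho$ with
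$\rho_j(0)\rho_j(\infty)=1$ for all $j$ \cite[\S6]{HJ}. A tensor product of
prefundamental modules of one sign is simple, and the $\ell$-weights of a tensor
product are products of $\ell$-weights of the factors \cite{FH}.
\end{itemize}
These facts also hold over the algebraic closure of $K=\C((\epsilon))$, which is
isomorphic to $\C$ by a map fixing $q$.

Two standard observations will be used several times. First, restrict the
$x^\pm_{i,m}$, $m\in\Z$ (with $i$ and the sign fixed), to a weight space of a
$U$-module. Assume that all weight spaces are free of finite rank over $R$, a field or
$\C[[\epsilon]]$. Commutation with $h_{i,\pm1}$ shows that the shift
$S:x^\pm_{i,m}\mapsto x^\pm_{i,m+1}$ is an automorphism of their $R$-span. By the
Cayley--Hamilton theorem $S^{-1}\in R[S]$. Hence
\begin{equation}\label{shift}
\text{for every $m_0$, this span is generated by the $x^\pm_{i,m}$ with $m\ge m_0$.}
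\end{equation}
In particular, the simple $U$-modules of (F2) stay simple over $\B$.

Second, let $w\ne0$ in $L(\psi)\otimes V$ be killed by all $x_i^+(z)$, and write
$w=\sum w_\beta$ with $w_\beta\in L(\psi)_\beta\otimes V$. If $\beta$ has least
height among the nonzero terms, then \eqref{tri} gives
$(x_i^+(z)\otimes1)w_\beta=0$ for all $i$. So by (F1)
\begin{equation}\label{lead}
w_0\ne0 .
\end{equation}

\subsection{q-oscillator and Verma modules for $sl(n)$}
Let $\g=sl(n)$, $\alpha_j=\varepsilon_j-\varepsilon_{j+1}$, $\lambda=q-q^{-1}$
and $[m]=(q^m-q^{-m})/\lambda$. Fix $1\le k\le n$. Consider the space with basis
$|m\rangle$, where $m\in\Z^n$, $m_l\le0$ for $l<k$ and $m_l\ge0$ for $l>k$. Define
$a_l^\pm|m\rangle=c_l^\pm|m\pm\varepsilon_l\rangle$ by
\begin{equation}
(c_l^+,c_l^-)=
([m_l],1)\ \ (l<k),\qquad (1,-q^{-m_k}/\lambda)\ \ (l=k),\qquad
(1,[m_l])\ \ (l>k).
\end{equation}
The q-oscillator module $W_k(x)$ is the subspace $\sum_lm_l=0$, with
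\begin{equation}
e_j=a_j^+a_{j+1}^-,\qquad k_j=q^{m_j-m_{j+1}}\quad(1\le j<n),\qquad
e_0=q^{-k}x\,a_n^+a_1^- .
\end{equation}
Its top vector is $v_k=|0\rangle$. Up to normalization these are the modules of
\cite{BLZ,BHK,Koj,Raz}. We have $a_l^+a_l^-=\langle m_l\rangle$ and
$a_l^-a_l^+=\langle m_l+1\rangle$, where
$\langle m\rangle=(A_lq^m-B_lq^{-m})/\lambda$ and $(A_l,B_l)$ is $(q^{-1},q)$,
$(0,1)$, $(1,1)$ in the three cases. For $n\ge3$ the Serre relations reduce to
$\langle m+1\rangle-[2]\langle m\rangle+\langle m-1\rangle=0$; for $n=2$ see
\cite{KT}. The operators
\[
g_j=q^{\delta_{j,k-1}}a_j^-a_{j+1}^+\qquad(1\le j<n)
\]
satisfy the Serre relations for the same reason. Since
$[a_j^+a^-_{j+1},a_j^-a^+_{j+1}]=(A_jB_{j+1}k_j-B_jA_{j+1}k_j^{-1})/\lambda$, we
get on $W_k(x)$, for $0\le i<n$,
\begin{equation}\label{eg}
[e_i,g_j]=\frac{\delta_{ij}}{\lambda}
\bigl((1-\delta_{j,k})k_j-(1-\delta_{j,k-1})k_j^{-1}\bigr).
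\end{equation}

Put $[X,Y]_p=XY-pYX$. For any family $X_1,\dots,X_{n-1}$ let
\[
X_\theta=[\cdots[[X_1,X_2]_{q^{-1}},X_3]_{q^{-1}},\dots,X_{n-1}]_{q^{-1}} .
\]
For $\mu\in\C^n$, let $M_\mu(x)$ be the Verma module over $U_q(gl(n))$ with highest
vector $v_\mu$, $q^{H_l}v_\mu=q^{\mu_l}v_\mu$. It is a $U$-module through Jimbo's
evaluation map \cite{Jim}, normalized by
\begin{equation}\label{ev}
e_0\mapsto(-1)^nq^{n-1}x\,f_\theta\,q^{-H_1-H_n}.
\end{equation}

\section{L-operators}
The universal R-matrix is $\cR=\overline\cR\,q^{-\mathcal K}$, where $\mathcal K$
is the canonical element of the Cartan subalgebra of $\g$ and $\overline\cR$ is a
series in $e_j\otimes1$ and $1\otimes f_j$ \cite{Dam}. The L-operator of a
$\B$-module $V$ is $\cL_V=(\pi_V\otimes1)\cR$, read as a formal series in the
degree. Its second leg is left unevaluated, so identities between L-operators
hold for every quantum space. From $(\Delta\otimes1)\cR=\cR_{13}\cR_{23}$ we get
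\begin{equation}\label{mult}
\cL_{V\otimes V'}=\cL_V\,\cL_{V'} .
\end{equation}

Call a $\B$-module \emph{nil} if, for any two weight spaces, all elements of
sufficiently large degree induce the zero map between them. Elements of weight
zero and positive degree then act nilpotently on each weight space. So all
$\ell$-weights are constant, and the $q$-character is an ordinary character. The
residual factor in \cite{KT} comes from a nil module.

Let $R=\C[[\epsilon]]$, or $R=\C$ with $\epsilon=0$. A \emph{split module} over
$R$ is a sum $Z=\bigoplus_{\beta,\gamma\in Q_+}Z_{\beta,\gamma}$ of free modules
of finite rank, with commuting $R$-linear actions $b\mapsto b'$ of $\B$ and
$u\mapsto u''$ of $U$, subject to two conditions.
\begin{itemize}
\item[(S1)] There are $\kappa_i\in R^\times$ such that
$k_i'=\kappa_i^{-1}q^{-(\alpha_i,\beta)}$ and
$k_i''=\kappa_iq^{-(\alpha_i,\gamma)}$ on $Z_{\beta,\gamma}$.
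\item[(S2)] For any two summands and any $p\ge1$, the map between them induced by
$b'$ vanishes modulo $\epsilon^p$ for all $b$ of sufficiently large degree.
\end{itemize}
We let $\B$ act on $Z$ by $\Delta(b)=\sum b_{(1)}'b_{(2)}''$. Its weight spaces are
$Z_\nu=\bigoplus_{\beta+\gamma=\nu}Z_{\beta,\gamma}$. For $R=\C$, condition (S2)
says that the first action is nil. Then $\cL_Z=\cL'\cL''$, where $\cL'$ and $\cL''$
are the L-operators of the two actions.

The general formula rests on two propositions, proved in Appendices A and B.
\begin{proposition}\label{prop:simple}
Let $\psi$ and $\psi'$ be rational $\ell$-weights of degree zero, over $\C$ or
$\overline K$, with disjoint supports. Then
$L(\psi)\otimes L(\psi')\cong L(\psi\psi')$.
\end{proposition}
\begin{proposition}\label{prop:dense}
Let $Z$ be a split module over $R$. On each $Z_\nu$, every operator $b'u''$ agrees
with $\Delta(c)$ for some $c\in R\otimes\B$. In particular, a graded
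$(R\otimes\B)$-submodule of $Z$, or of $Z[\epsilon^{-1}]$ when
$R=\C[[\epsilon]]$, is stable under both actions.
\end{proposition}

\section{Representations of $\B$ and the factorization formula}
Let $\psi_1,\dots,\psi_m$ be rational $\ell$-weights, normalized to equal $1$ at
$z=0$. Put
\[
\psi=\psi_1\cdots\psi_m,\qquad W=L(\psi_1)\otimes\cdots\otimes L(\psi_m).
\]

Suppose first that $W$ is split over $\C$. The top line of $W$ is $W_{0,0}$. By (S2) the
first action has the constant $\ell$-weight $\kappa^{-1}$ on it, so by \eqref{tri} the
second has $\ell$-weight $\kappa\psi$. Now (F2) gives
\begin{equation}\label{nec}
\deg\psi=0,\qquad \kappa_i^2\,\psi_i(\infty)=1 .
\end{equation}
Given two split structures with the same $\kappa$, apply
Proposition~\ref{prop:dense} to the diagonal in their direct sum. It follows that they
coincide. From now on we assume $\deg\psi=0$.

\subsection{Existence}\label{sec:def}
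We reverse the contraction which produces oscillators from Verma modules
\cite{KT,HJ}: the zeros and poles at infinity are moved to finite points of size
$\epsilon^{-1}$. Let $R=\C[[\epsilon]]$. Choose complex rational $\ell$-weights
$\eta_k$ with pairwise disjoint supports, $\eta_k(0)=1$ and
$\deg\eta_k=-\deg\psi_k$. Put
\begin{equation}\label{chi}
\chi_k(z)=\psi_k\bigl((1+k\epsilon)z\bigr)\,\eta_k(\epsilon z),\qquad
\psi^\epsilon(z)=\prod_k\psi_k\bigl((1+k\epsilon)z\bigr),\qquad
\eta=\prod_k\eta_k .
\end{equation}
Choose $\kappa_i\in R^\times$ with $\kappa_i^2\psi^\epsilon_i(\infty)=1$.
The $\chi_k$ have degree zero and pairwise disjoint supports in
$\overline K^\times$. The same is true of the pair $\eta(\epsilon z)$,
$\psi^\epsilon(z)$. By Proposition~\ref{prop:simple}, both sides of
\begin{equation}\label{regroup}
L_K(\chi_1)\otimes\cdots\otimes L_K(\chi_m)\ \cong\
L_K\bigl(\kappa^{-1}\eta(\epsilon z)\bigr)\otimes L_K(\kappa\psi^\epsilon)
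\end{equation}
are simple over $K$. They have the same highest $\ell$-weight, so the isomorphism
exists.

Each side carries a natural lattice. If a rational $\ell$-weight $\chi$ has its
Taylor coefficients in $R$, put $\Lambda(\chi)=R\B v\subset L_K(\chi)$. By the triangular
decomposition, $\B[0]v\subset Rv$. Finitely many elements of $\B[\beta]$ embed
$L_K(\chi)_\beta$ in some $K^d$, and they send $\Lambda(\chi)_\beta$ into $R^d$. So
$\Lambda(\chi)$ is a lattice in every weight space. Its reduction modulo $\epsilon$ is a
highest $\ell$-weight module, which maps onto $L(\chi|_{\epsilon=0})$. Therefore
$\Lambda=\bigotimes_k\Lambda(\chi_k)$ is a $\B$-stable lattice in the left side of
\eqref{regroup}, and
\begin{equation}\label{quot}
W=\Lambda/\Lambda_1,\qquad \epsilon\Lambda\subset\Lambda_1\subset\Lambda ,
\end{equation}
for a graded $(R\otimes\B)$-submodule $\Lambda_1$.

On the right side, the zeros and poles of $\psi^\epsilon$ are units of $R$, so both of
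its expansions have coefficients in $R$. The same argument shows that $M_R=RUv$ is a
lattice in the $U$-module $L_K(\kappa\psi^\epsilon)$. The other factor contains the
lattice $N_R=R\otimes L(\eta)$, on which $e_0$ is multiplied by $\epsilon$ and $k_i$ by
$\kappa_i^{-1}$. Elements of degree $d$ map $N_R$ into $\epsilon^dN_R$. Hence
$Z=N_R\otimes_RM_R$ is a split module over $R$, and $Z[\epsilon^{-1}]$ is the right side
of \eqref{regroup}.

By Proposition~\ref{prop:dense}, $\Lambda$ and $\Lambda_1$ are stable under both actions.
So $W$ inherits these actions and the bigrading. On each weight space the lattices
$\Lambda$ and $Z$ are commensurable. Thus (S2) for $Z$ gives (S2) for $W$, and $W$ is
split over $\C$.

\subsection{Non-resonant parameters}
Suppose that the supports of the $\psi_k$ are pairwise disjoint. Then the factors
$1+k\epsilon$ in \eqref{chi} are not needed, and we omit them. Now $\kappa$ is constant and
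$M_R=R\otimes M$ with $M=L(\kappa\psi)$. As a $U$-module over $\C$, the space
$Z[\epsilon^{-1}]$ is a direct sum of copies of the simple module $M$. So is its
subquotient $W$. Consequently $W\cong N\otimes M$, where $N=\Hom_U(M,W)$ carries the nil
action.

\subsection{Prefundamental modules with arbitrary parameters}
Let $W=L(\tau)\otimes L(\sigma^{-1})$, where $\tau$ and $\sigma$ are tuples of
polynomials with constant terms $1$ and $\deg\tau=\deg\sigma$. Their roots are arbitrary.
By (F3) we may run Section~\ref{sec:def} with each $\psi_k$ of the form
$\Psi_{i,a}^{\pm1}$, and we take $\eta_k=\Psi_{i,c}^{\mp1}$.

A weight multiplicity of $L(\Psi_{i,a}\Psi_{i,b}^{-1})$ is the rank of a matrix whose
entries are polynomials in $a$ and $b$. The bound in (F3) holds on a Zariski dense set,
hence for all $a,b\in K$. It follows that $\Lambda_1=\epsilon\Lambda$. Writing $n_\beta$ for
the rank of $(N_R)_\beta$, we obtain
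\begin{equation}\label{dim}
\dim W_{\beta,\gamma}=n_\beta\dim W_{0,\gamma}.
\end{equation}

Let $M=\bigoplus_\gamma W_{0,\gamma}$, a $U$-module. Let $H_\beta$ be the space of maps
$\bigoplus_\gamma W_{\beta,\gamma}\to M$ of the form $b'$ with $b\in\B[\beta]$. Before
reduction these operators span a submodule of $\Hom_R((N_R)_\beta,R)$, so
$\dim H_\beta\le n_\beta$. The space $N=\bigoplus_\beta H_\beta^*$ is a nil $\B$-module,
with $(b\xi)(h)=\xi(h\circ b')$. Evaluation defines a map
\[
\Phi:W\longrightarrow\bigoplus_\beta\Hom(H_\beta,M)=N\otimes M
\]
which commutes with both actions and is injective on $M$.

Suppose that $\ker\Phi\ne0$. Choose $(\beta,\gamma)$, with $\beta+\gamma$ of least height,
such that the kernel meets $W_{\beta,\gamma}$. Then $\beta\ne0$. Take a common eigenvector
$w$ of the Drinfeld--Cartan series of both actions in this intersection. It is killed by
all $b'$ and $u''$ of weight $>0$. By \eqref{tri} it is killed by $\Delta x_i^+(z)$, and it
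is an eigenvector of $\Delta\phi_i^+(z)$. By (S2), (F2) and \eqref{nec}, the eigenvalue
$\xi_i(z)$ satisfies
\[
\xi_i(0)\,\xi_i(\infty)=\kappa_i^{-2}q^{-2(\alpha_i,\beta)}
=\psi_i(\infty)\,q^{-2(\alpha_i,\beta)} .
\]
On the other hand, $w$ has a nonzero component in $v\otimes L(\sigma^{-1})$ by
\eqref{lead}. So \eqref{tri} shows that $\xi/\tau$ is an $\ell$-weight of
$L(\sigma^{-1})$, and (F3) gives $\xi_i(0)\xi_i(\infty)=\psi_i(\infty)$. This forces
$\beta=0$, a contradiction. Hence $\Phi$ is injective, and by \eqref{dim} it is bijective.

Together with \eqref{mult}, these arguments prove the following.
\begin{theorem}\label{thm:gen}
Let $\g$ be any simple Lie algebra, and let $\psi_1,\dots,\psi_m$ be rational
$\ell$-weights equal to $1$ at $z=0$, with product $\psi$.
\begin{itemize}
\item[\rm(a)] The module $W=L(\psi_1)\otimes\cdots\otimes L(\psi_m)$ is split if and only
if $\deg\psi=0$. In that case
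\begin{equation}\label{main1}
\cL_{L(\psi_1)}\cdots\cL_{L(\psi_m)}=\cL'\,\cL'',
\end{equation}
where $\cL'$ and $\cL''$ are the L-operators of a nil action of $\B$ and of an action of
$U_q(\hat\g)$ commuting with it. The two actions are determined by the choice of the
square roots $\kappa_i=\psi_i(\infty)^{-1/2}$, and they pass to every subquotient of $W$.
\item[\rm(b)] Assume $\deg\psi=0$. Assume also that the supports of the $\psi_k$ are
pairwise disjoint, or that $m=2$ and $\psi_1$, $\psi_2^{-1}$ are polynomial. Then there
are a nil module $N$, a $U_q(\hat\g)$-module $M$ and an isomorphism
$\bO:N\otimes M\to W$, so that
\begin{equation}\label{main2}
\bO^{-1}\,\cL_{L(\psi_1)}\cdots\cL_{L(\psi_m)}\,\bO=\cL_N\,\cL_M .
\end{equation}
In the first case $M=L(\kappa\psi)$.
\end{itemize}
\end{theorem}
For $\g=sl(2)$, the two orders of the oscillators considered in \cite{KT} give two
different lattices in the same module \eqref{regroup}. This is why the residual
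factor depends on the order.

\section{The explicit formula for $sl(n)$}
Fix $\mu\in\C^n$ and $x\in\C^\times$, and put
\[
x_k=xq^{2(k-\mu_k)},\qquad s_j=q^{\mu_j-\mu_{j+1}},\qquad
W=W_1(x_1)\otimes\cdots\otimes W_n(x_n).
\]
Let $v=v_1\otimes\cdots\otimes v_n$. A superscript $(k)$ indicates action on the $k$-th
factor. For $1\le j<n$ define
\begin{equation}\label{YF}
\begin{gathered}
G_j^{(k)}=g_j^{(k)}\prod_{l>k}\bigl(k_j^{(l)}\bigr)^{-1},\qquad
Y_j=\sum_{k\le j}G_j^{(k)},\qquad \overline Y_j=\sum_{k>j}G_j^{(k)},\\
F_j=\overline Y_j+s_j^{-2}\,Y_j .
\end{gathered}
\end{equation}
Each of the families $Y$, $\overline Y$, $F$ satisfies the Serre relations. Indeed, each is
the iterated co-product of the $f_j$, with $f_j$ acting on every factor as a scalar
multiple of $g_j$.

Put $K_p=\prod_{l\le p}k_j^{(l)}\prod_{l>p}(k_j^{(l)})^{-1}$. By \eqref{eg}, on $W$ we have
$\lambda[e_i,G_j^{(k)}]=\delta_{ij}((1-\delta_{j,k})K_k-(1-\delta_{j,k-1})K_{k-1})$. The
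sums over $k$ telescope, and for $0\le i<n$ we obtain
\begin{equation}\label{boson}
[e_i,Y_j]=-\delta_{ij}\frac{k_j^{-1}}{\lambda},\qquad
[e_i,\overline Y_j]=\delta_{ij}\frac{k_j}{\lambda},\qquad
[e_i,F_j]=\delta_{ij}\frac{k_j-s_j^{-2}k_j^{-1}}{\lambda}.
\end{equation}
The first two are relations of Kashiwara's q-boson algebra \cite{Kas}. Moreover,
\begin{equation}\label{qcomm}
G_i^{(k)}G_j^{(l)}=q^{(\alpha_i,\alpha_j)}G_j^{(l)}G_i^{(k)}\quad(k<l),\qquad
Y_i\overline Y_j=q^{(\alpha_i,\alpha_j)}\overline Y_jY_i .
\end{equation}
The first relation is immediate. For the second it remains to treat the terms with
$j<l\le k\le i$. They commute if $i\ge j+2$. Otherwise $i=k=l=j+1$, and the relation is
$g_kg_{k-1}=q^{-1}g_{k-1}g_k$ on $W_k$, which follows from
$a_k^-a_k^+=q^{-1}a_k^+a_k^-$.

The only computation involving the spectral parameters is that of $F_\theta v$. Expand it
into terms with factors $G_1^{(l_1)},\dots,G_{n-1}^{(l_{n-1})}$. By \eqref{qcomm}, a term
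vanishes if $l_j<l_{j+1}$ for some $j$. So we may assume $l_1\ge\dots\ge l_{n-1}$.
Note that $g_iv_k=0$ unless $i\in\{k-1,k\}$. If $l_j>l_{j+1}$, then the factor $W_{l_j}$
sees only the $g_i$ with $i\le j$, and the factor $W_{l_{j+1}}$ only those with $i>j$. A
nonzero term would need $l_j\le j+1\le l_{j+1}$, which is impossible. Only constant
sequences remain, and
\[
F_\theta v=\sum_{k=1}^nq^{2\mu_n-2\mu_k}\,g_\theta^{(k)}v .
\]
Now $g_\theta$ is a sum over subsets $T\subset\{1,\dots,n-2\}$. The term for $T$ is
$(-q^{-1})^{|T|}$ times the product in which $g_{j+1}$ is to the left of $g_j$ exactly for
$j\in T$. It kills $v_k$ unless $T$ contains all $j\ge k$ and no $j\le k-2$. For $1<k<n$
two terms survive, and the coefficient of $|\varepsilon_n-\varepsilon_1\rangle$ is
\[
(-q^{-1})^{n-1-k}\,(1-q^{-2})\,(-q/\lambda)\,(-1)^{k-2}.
\]
For $k=1$ and $k=n$ one term survives, with coefficient $-(-q^{-1})^{n-2}/\lambda$ and
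$(-1)^{n-2}q$ respectively. In all cases
$g_\theta v_k=(-1)^nq^{k+1-n}a_n^+a_1^-v_k$. Since
$e_0v=\sum_kq^{-k}x_k(a_n^+a_1^-)^{(k)}v$, we find
\begin{equation}\label{e0}
e_0v=(-1)^nq^{n-1}x\,q^{-2\mu_n}F_\theta v .
\end{equation}

Next we define the residual module. Let $\mathcal U$ be the algebra generated by
$y_1,\dots,y_{n-1}$, of weights $-\alpha_j$, subject to the Serre relations. Let $N_\mu$ be
the space $\mathcal U$, on which the $y_j$ act by left multiplication and $\B$ acts by
\begin{equation}\label{N}
e_0=0,\qquad e_j1=0,\qquad k_j1=s_j^{-1},\qquad
[e_i,y_j]=-\delta_{ij}\frac{s_j^{-1}k_j^{-1}}{\lambda},
\end{equation}
with $k_iy_j=q^{-(\alpha_i,\alpha_j)}y_jk_i$. Up to a scalar, the $e_j$ are the standard
skew derivations of $\mathcal U$. They satisfy the Serre relations, do not depend on
$\mu$, and have common kernel $\C\cdot1$ \cite{Kas,Jan}. For $y,p\in\mathcal U$ of weights
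$-\beta,-\gamma$, we denote substitution of operators by $y(Y)$, $p(F)$, $p(f)$, and set
\begin{equation}\label{O}
\bO:N_\mu\otimes M_\mu(x)\to W,\qquad
\bO\bigl(y\otimes p(f)v_\mu\bigr)=q^{-(\beta,\gamma)}\,y(Y)\,p(F)\,v .
\end{equation}

We check that $\bO$ is $\B$-linear. It preserves weights. On the submodule
$1\otimes M_\mu(x)$, the $e_i$ and the operators $1\otimes f_j$ satisfy the third relation
of \eqref{boson}. By \eqref{ev} and \eqref{N},
\[
e_0(1\otimes v_\mu)=(-1)^nq^{n-1}x\,q^{-2\mu_n}\,(1\otimes f_\theta v_\mu),
\]
which matches \eqref{e0}. So $\bO$ is $\B$-linear on this submodule. The operators
$\hat y_j=y_j\otimes s_jk_j^{-1}$ generate the whole space from it. They satisfy the first
relation of \eqref{boson}, and $\bO\hat y_j=Y_j\bO$. Linearity follows by induction on the
height of $\beta$.

Finally we show that $\bO$ is bijective. Both sides have the character
$\prod_\alpha(1-e^{-\alpha})^{-2}$, the product being over the positive roots. Suppose first
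that $M_\mu(x)$ is simple over $U_q(gl(n))$. The module $N_\mu\otimes M_\mu(x)$ is split, so
$\ker\bO$ is stable under both actions by Proposition~\ref{prop:dense}. If it were nonzero,
it would contain a nonzero vector killed by all $e_j'$ and $e_j''$ with $j\ge1$, hence
$1\otimes v_\mu$. But $\bO(1\otimes v_\mu)=v$. So $\bO$ is bijective for such $\mu$.

For arbitrary $\mu$, \eqref{qcomm} lets us write $p(F)$ as $p(\overline Y)$ plus terms
$y(Y)p_1(\overline Y)$ with $p_1$ shorter than $p$. Thus the image of $\bO$ is spanned by
the vectors $y(Y)p(\overline Y)v$. These do not depend on $\mu$ or $x$, so they always span
$W$. The equality of characters now gives bijectivity for every $\mu$.

Write $\mathcal A^{(k)}(x)=\cL_{W_k(x)}$. We have proved:
\begin{theorem}\label{thm:sln}
For all $n\ge2$, $\mu\in\C^n$ and $x\in\C^\times$, the map \eqref{O} is an isomorphism of
$\B$-modules, and
\begin{equation}\label{main3}
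\bO^{-1}\,\mathcal A^{(1)}\bigl(xq^{2(1-\mu_1)}\bigr)\cdots
\mathcal A^{(n)}\bigl(xq^{2(n-\mu_n)}\bigr)\,\bO=\cL_{N_\mu}\,\cL_{M_\mu(x)} .
\end{equation}
\end{theorem}
Since $e_0$ vanishes on $N_\mu$, the factor $\cL_{N_\mu}$ is an image of the universal
R-matrix of $U_q(sl(n))$. It is a product of $n(n-1)/2$ q-exponentials and a Cartan
factor, and only the Cartan factor depends on $\mu$. Neither $\cL_{N_\mu}$ nor $\bO$
depends on $x$. Taking the vector representation as quantum space gives a trigonometric
counterpart of the matrix factorization of \cite{BFLMS}.

For $n=2$, \eqref{main3} is the formula of \cite{KT} up to normalization. The co-product
used there becomes the opposite of ours when written in the generators $q^{h_j}e_j$, which
reverses the order of the factors.

\section{Baxter Q-operators}
Let $V(\nu)$ be the space of weight $\nu$ in $V$, and let $\zeta^\nu$ be formal twist
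parameters. Define
\[
\mathcal T_V=\sum_\nu\zeta^\nu\,(\mathrm{Tr}_{V(\nu)}\otimes1)\,\cL_V,\qquad
\mathrm{ch}\,V=\sum_\nu\dim V(\nu)\,\mathsf z^\nu,\qquad
\mathsf z^\nu=\zeta^\nu k_\nu^{-1}.
\]
On a nil module, elements of weight zero and positive degree are traceless. Hence
$\mathcal T_N=\mathrm{ch}\,N$, and the trace of \eqref{main2} is
\[
\mathcal T_{L(\psi_1)}\cdots\mathcal T_{L(\psi_m)}=\mathrm{ch}\,N\cdot\mathcal T_M .
\]
For $sl(n)$, put
$\mathcal Q^{(k)}(x)=(\mathrm{ch}\,W_k)^{-1}\mathcal T_{W_k(x)}$. We have
$\mathrm{ch}\,N_\mu=\mathsf z^{-\mu}\prod_\alpha(1-\mathsf z^{-\alpha})^{-1}$ and
$\prod_k\mathrm{ch}\,W_k=\prod_\alpha(1-\mathsf z^{-\alpha})^{-2}$. So the trace of
\eqref{main3} recovers the known factorization of the T-operator.
\begin{corollary}[cf.\ \cite{BLZ,BHK,Raz}]
\begin{equation}
\mathcal T_{M_\mu(x)}=\frac{\mathsf z^{\mu}}{\prod_{\alpha}(1-\mathsf z^{-\alpha})}\,
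\prod_{k=1}^n\mathcal Q^{(k)}\bigl(xq^{2(k-\mu_k)}\bigr).
\end{equation}
\end{corollary}

\section*{Appendix A: tensor products with disjoint supports}
\def\theequation{A\arabic{equation}}
\setcounter{equation}{0}
We prove Proposition~\ref{prop:simple}. After twisting by one-dimensional modules, we may
assume that $V=L(\psi)$ and $V'=L(\psi')$ are $U$-modules, with top vectors $v$ and $v'$.
Let $\Sigma$ and $\Sigma'$ be the supports.

On each weight space of $V$, the series $x_i^\pm(z)$ and $\phi_i^+(z)$ are rational, with
all finite poles in $\Sigma$. To see this, assume it for the operators between weight
spaces whose depths have smaller height than $\beta$. The space $V_\beta$ is spanned by
vectors $x^-_{j,p}w$ with $p\ge1$, and the $x^+_{j,p}$ with $p\ge0$ have no common kernel on
it. The commutators $[x_i^+(z),x^-_{j,p}]$ and $[x^+_{j,p},x_i^-(z)]$ are multiples of
shifted tails of $\phi_i^+(z)$. This gives the claim for $x_i^+(z)$ on $V_\beta$, and for
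$x_i^-(z)$ with values in $V_\beta$. In particular, the eigenvalues of the shift $S$ on the
maps $x^-_{j,p}:V_{\beta-\alpha_j}\to V_\beta$ lie in $\Sigma^{-1}$. The Drinfeld relation
\[
\phi_i^+(z)\,x^-_{j,p}=
\left(\frac{q^{-(\alpha_i,\alpha_j)}-zS}{1-q^{-(\alpha_i,\alpha_j)}zS}\,x^-_{j,p}\right)
\phi_i^+(z)
\]
then gives the claim for $\phi_i^+(z)$ on $V_\beta$. The same applies to $V'$ and $\Sigma'$.

Let $w\in V\otimes V'$ be a nonzero weight vector killed by all $x_i^+(z)$. By \eqref{lead},
$w_0=v\otimes w'$ with $w'\ne0$. By \eqref{tri}, the component of $\Delta x_i^+(z)w=0$ in
$v\otimes V'$ is
\[
(x_i^+(z)\otimes1)\,w_{\alpha_i}+\psi_i(z)\,v\otimes x_i^+(z)w'=0 .
\]
So the finite poles of $x_i^+(z)w'$ lie in $\Sigma\cap\Sigma'=\emptyset$. Thus $x_i^+(z)w'$
is a polynomial, and it vanishes by \eqref{shift}. Hence $w$ is proportional to
$v\otimes v'$, and every nonzero submodule contains $v\otimes v'$.

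Dually, let $\xi\ne0$ be a linear form on a weight space which vanishes on the images of
all $x_i^-(z)$. Write $\xi=\sum\xi_\beta$ according to the depth in $V'$. The last line of
\eqref{tri} shows, as for \eqref{lead}, that $\xi_0\ne0$. On $V\otimes v'$ it gives
\[
\xi_{\alpha_i}\circ(1\otimes x_i^-(z))+\psi_i'(z)\,\xi_0\circ(x_i^-(z)\otimes1)=0 .
\]
Comparing poles again, we get $\xi_0\circ(x_i^-(z)\otimes1)=0$. So $\xi$ is a form on the
top weight space. Hence $v\otimes v'$ generates $V\otimes V'$, which is therefore simple.

\section*{Appendix B: recovering the two actions from the co-product}
\def\theequation{B\arabic{equation}}
\setcounter{equation}{0}
We prove Proposition~\ref{prop:dense}. Let $P_\nu$ be the projection onto $Z_\nu$. Let $\cE$
be the $R$-span of all $b'u''P_\nu$, and let $\cE_\Delta\subset\cE$ be the $R$-span of all
$\Delta(b)P_\nu$. Both are algebras containing the $P_\nu$, and we must show that they are
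equal. Each block $P_{\nu'}\cE P_\nu$ is a finitely generated $R$-module.

Let $\m\subset\cE$ be the ideal generated by the $e_j'P_\nu$, $j\in I\cup\{0\}$. Then $\m^p$
is spanned by elements $b'u''P_\nu$ in which $b$ is a monomial with at least $p$ letters
$e_j$. In a given block only finitely many weights of $b$ occur, so $\deg b$ tends to
infinity with $p$. By (S2) and the Artin--Rees lemma,
\begin{equation}\label{small}
P_{\nu'}\m^pP_\nu\subset\epsilon\,P_{\nu'}\cE P_\nu\qquad\text{for large $p$.}
\end{equation}
From here on the projections $P_\nu$ are understood.

Let $b$ be a polynomial in the $e_j$, homogeneous of affine weight $\gamma$. Define
$\partial_jb$ and $\bar\partial_jb$ by
\[
\Delta(b)=k_\gamma\otimes b+\sum_je_jk_{\gamma-\alpha_j}\otimes\partial_jb+\cdots
=b\otimes1+\sum_j(\bar\partial_jb)k_j\otimes e_j+\cdots,
\]
where the omitted terms have at least two letters $e_j$ in the first, respectively second,
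leg. Then \cite[Chapter~6]{Jan}
\begin{equation}\label{lus}
(q_j-q_j^{-1})[b,f_j]=(\bar\partial_jb)k_j-k_j^{-1}\partial_jb .
\end{equation}
Put
\[
J=1-(q_0-q_0^{-1})\,e_0'\,(k_0')^{-1}\,k_0''f_0'' .
\]
This is the first term of the twist relating $\Delta$ to the Drinfeld co-product
\cite{KhT,EKP}, but we will not need that fact. The operator $J$ commutes with the $P_\nu$
and with $\Delta(k_i)$. By \eqref{small} it is invertible in every $P_\nu\cE P_\nu$. So it
suffices to show that $\cS=J\cE_\Delta J^{-1}$ equals $\cE$.

The commutator of $e_0'(k_0')^{-1}k_0''f_0''$ with $k'_\gamma b''$ is
$e_0'k'_{\gamma-\alpha_0}(k_0[f_0,b])''$. With \eqref{lus} this gives, modulo $\m^2$,
\begin{equation}\label{twist}
J\Delta(b)J^{-1}\equiv k_\gamma'b''
+\sum_{j\in I}e_j'k'_{\gamma-\alpha_j}(\partial_jb)''
+e_0'k'_{\gamma-\alpha_0}\bigl(k_0(\bar\partial_0b)k_0\bigr)'' .
\end{equation}

Take $b=x^+_{i,m}$ or $b=k_i^{-1}x^-_{i,m}$ with $m\ge2$. By \eqref{tri}, $\Delta(b)$ has no
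first leg of weight $\alpha_j$ and degree $0$, and no second leg of weight $-\theta$ and
degree $1$. So $\partial_jb=0$ for $j\in I$, and $\bar\partial_0b=0$. By \eqref{twist}, the
subalgebra $\cS+\m^2$ therefore contains
\[
(k_i'k_i'')^{\pm1},\qquad k_i'\,(x^+_{i,m})'',\qquad (x^-_{i,m})''
\]
for $m\ge2$. By \eqref{shift} it contains them for all $m\in\Z$.

The commutator of the last two at $m=0$ is a nonzero multiple of
$k_i'(k_i''-(k_i'')^{-1})$. So $\cS+\m^2$ contains $k_i'(k_i'')^{-1}$, and hence $(k_i')^2$.
Since $q$ is not a root of unity, the joint eigenvalues of the $(k_i')^2$ on the summands of
$Z_\nu$ are distinct modulo $\epsilon$. Thus $\cS+\m^2$ contains the projections onto the
$Z_{\beta,\gamma}$, and with them $(k_i')^{\pm1}$ and $(k_i'')^{\pm1}$. It then contains all
$(x^\pm_{i,m})''$, hence $u''$ for every $u\in U$. For $b=e_j$ with $j\in I$, and for
$b=e_0$, formula \eqref{twist} gives
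\[
k_j'e_j''+e_j',\qquad k_0'e_0''+e_0'(k_0'')^2 .
\]
So $\cS+\m^2$ contains all the $e_j'$, and $\cS+\m^2=\cE$.

It follows that $\m=(\cS\cap\m)+\m^2$, and so $\m^p\subset\cS+\m^{p+1}$ for all $p$. Hence
$\cS+\m^p=\cE$ for all $p$. By \eqref{small} and Nakayama's lemma, applied in each block,
$\cS=\cE$.

\end{document}
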